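\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Partitions into at Most $k$ Parts Modulo $m$]{Partitions into at Most $k$ Parts Modulo $m$: The Parkin--Shanks Problem for the Restricted Partition Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition function has long been expected to be odd half of the time. The corresponding problem for the number $p(n,k)$ of partitions of $n$ into at most $k$ parts has also remained open. Here the density of odd values exists for each $k$. It is known to be at least a constant times $k^{-2}$, and to be at most $2/3$ for infinitely many $k$. We prove that it tends to $1/2$ as $k\to\infty$. More generally, for every modulus $m$ and in every fixed arithmetic progression, the frequency of each block of $H$ consecutive residues of $p(n,k)$ tends to $m^{-H}$. The proof identifies the Sylvester waves of order slightly above $k/2$ with short Euler products, and combines the pentagonal number theorem with a sieve.
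\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Three conjectures from the 1960s have guided the study of the residues of the partition function $p(n)$. Newman \cite{Newman} conjectured that $p(n)$ lies in every class modulo every $m$ infinitely often. Subbarao conjectured that both parities occur infinitely often in every arithmetic progression. Parkin and Shanks \cite{PS} gave evidence that $p(n)$ is odd with density $1/2$, and that each block of $H$ consecutive parities has frequency $2^{-H}$.

Subbarao's conjecture is a theorem of Ono \cite{Ono} and Radu \cite{Radu}. Newman's conjecture was recently proved for all $m$ coprime to $6$ by Choi \cite{Choi}, but it is open for $m=3$. Toward the Parkin--Shanks conjecture, Wang \cite{Wang} has shown that each parity occurs $\gg X^{3/4}/(\log X\log\log X)$ times up to $X$.

The same questions arise for the number $p(n,k)$ of partitions of $n$ into at most $k$ parts, for which
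\begin{align*}
\sum_{n\ge 0}p(n,k)q^n=\frac{1}{(q;q)_k},\qquad (q;q)_k:=\prod_{j=1}^k(1-q^j).
\end{align*}
For fixed $k$ this sequence is periodic modulo $m$. Its periods were found by Nijenhuis and Wilf \cite{NW} and Kwong \cite{Kwong}. Every residue therefore has a density; for $k=1,2,3$ the odd values have densities $1$, $1/2$ and $5/12$. The Parkin--Shanks problem becomes the question of whether these densities tend to $1/2$.

The odd density was investigated by Karhadkar \cite{Karhadkar}, who proved a lower bound of order $k^{-2}$, and the upper bound $2/3$ for infinitely many $k$. Gajdzica \cite{Gajdzica} extended such bounds to other sets of parts. To our knowledge it was not known whether the odd density stays away from $0$. We determine its limit, and we do so for all moduli, blocks and progressions.

\begin{theorem}\label{ThmA}
Fix integers $m\ge 2$, $H\ge 1$, $A\ge 1$, $B\ge 0$ and $r_0,\dots,r_{H-1}$. As $k\to\infty$, the density of the set
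\begin{align*}
\left\{n\ge 0:\ p(An+B+j,k)\equiv r_j\pmod m\ \text{ for }0\le j<H\right\}
\end{align*}
tends to $m^{-H}$. In particular, the density of the odd values of $p(n,k)$ tends to $1/2$.
\end{theorem}

Thus the analogues of all three conjectures hold in the limit. In particular, once $k$ is large in terms of $m$, every residue modulo $m$ occurs with positive density. Congruences for $p(n,k)$ do exist \cite{Kronholm}, but by Theorem \ref{ThmA} a fixed progression carries a congruence modulo $m$ for only finitely many $k$. Since the period is at most $(3m)^k$ (see Section \ref{setup}), we may also let $k$ grow with the range of $n$.

\begin{corollary}\label{CorA}
If $k=k(X)\to\infty$ and $(3m)^k=o(X)$, then for every $r$,
\begin{align*}
\#\{n\le X:\ p(n,k)\equiv r\pmod m\}\sim X/m.
\end{align*}
\end{corollary}

Our results do not apply to $p(n)$ itself, which equals $p(n,k)$ only for $n\le k$.

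\subsection{Waves Modulo $m$}

Throughout, we fix $m\ge2$, a prime $\ell\mid m$, and a polynomial $f\in\Z[q]$ of degree $D$ which is nonzero modulo $\ell$. We write
\begin{align*}
\frac{f(q)}{(q;q)_k}=\sum_{n\in\Z}\tilde u_k(n)q^n,\qquad L_k:=\mathrm{lcm}(1,\dots,k),\qquad T:=m^kL_k,\qquad T_0:=T\Big/\prod_{\sqrt k<P\le k}P,
\end{align*}
where $P$ runs over primes and $\tilde u_k(n)=0$ for $n<0$. Modulo $m$, the sequence $\tilde u_k$ eventually agrees with a function $u_k:\Z\to\Z/m\Z$ of period $T$. Put $\ee(x):=\exp(2\pi\sqrt{-1}\,x)$. We deduce Theorem \ref{ThmA} from our main theorem:

\begin{theorem}\label{Main}
As $k\to\infty$,
\begin{align*}
\frac{1}{T}\sum_{y\bmod T_0}\ \Bigg|\sum_{\substack{n\bmod T\\ n\equiv y\bmod{T_0}}}\ee\left(\frac{u_k(n)}{m}\right)\Bigg|\longrightarrow 0.
\end{align*}
\end{theorem}

Following Cayley and Sylvester \cite{Sylvester}, one may regard $u_k$ as a sum of \emph{waves}, one for each order $d\le k$ of a root of unity. The waves of prime order $d>k/2$ are independent random variables. It would therefore be enough to show that they are far from constant. However, the evident lower bound for the probability that such a wave differs from a given constant is only $1/d$, and the sum of these bounds tends to $0$.

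We use instead the orders $d$ which exceed $k/2$ by a small multiple of $\sqrt k$. For these, the wave is essentially the coefficient sequence of the polynomial $(q;q)_i$, with $i=2d-1-k$. Two complications follow. First, so short an interval is not known to contain a prime. We must work with composite $d$, whose waves are not independent of the others. Second, this forces us to bound the number of prime factors of $d$, which costs a factor of nearly $\log k$. We recover that factor by proving that $(q;q)_i$ has $\gg i\log i$ nonzero coefficients modulo $\ell$.

\subsection{Outline}

In Section \ref{setup} we isolate the waves with difference operators, and bound our exponential sum by a sum of influences. In Section \ref{most} we show that $u_t$ is nonzero with density bounded below for a positive proportion of the indices $t$. We apply this in Section \ref{euler}, with $t\ll\log i$, to count the nonzero coefficients of $f(q)(q;q)_i$. In Section \ref{sieve} we construct the orders $d$. The proofs are completed in Section \ref{final}, and Section \ref{further} lists some remaining questions.

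Constants may depend on $m$, $\ell$ and $f$ unless they are called absolute.

\section{Setup}\label{setup}

\subsection{Periods and Coordinates}

We have $m\mid\binom{m^k}{j}$ for $1\le j<k$, and so
\begin{align}
(1-X)^k\ \text{ divides }\ 1-X^{m^k}\ \text{ in }(\Z/m\Z)[X].\label{binom}
\end{align}
Since $(q;q)_k$ divides $(1-q^{L_k})^k$, it divides $1-q^T$ modulo $m$. Hence $\tilde u_k(n+T)\equiv\tilde u_k(n)\pmod m$ for $n>D$, and we define $u_k$ to be the $T$-periodic function which agrees with $\tilde u_k$ modulo $m$ for $n>D$. Recall that $L_k\le 3^k$. The same argument shows that, for $t\le s$, the reduction of $u_t$ modulo $\ell$ has period $\ell^sL_s$.

Laurent polynomials act on functions on $\Z$ by $(qg)(n):=g(n-1)$. We identify a function $g:\Z/d\Z\to\F_\ell$ with $\sum_{n\bmod d}g(n)q^n\in\F_\ell[q]/(q^d-1)$. This respects the action.

Give $G:=\Z/T\Z$ the uniform probability measure. By the Chinese remainder theorem, an element of $G$ has one coordinate for each prime $p\mid T$, and these coordinates are independent. For $n,n'\in G$ and a set $J$ of primes, let $n^J$ be obtained from $n$ by replacing its coordinates at the primes in $J$ with those of $n'$. Then $n^J=n-\sum_{p\in J}h_p$, where $h_p$ is a positive multiple of the largest divisor of $T$ prime to $p$. For a function $g$ on $G$ and a set $\mathcal J$ of primes dividing $T$, it follows that
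\begin{align}
\sum_{J\subseteq\mathcal J}(-1)^{|J|}g(n^J)=\Big(\prod_{p\in\mathcal J}(1-q^{h_p})\,g\Big)(n).\label{cube}
\end{align}

\subsection{Influences}

Let $k>m^2$. A prime $P\in(\sqrt k,k]$ then divides $T$ exactly once. We describe $n\in G$ by $y:=n\bmod T_0$ and the residues $x_P:=n\bmod P$.

\begin{lemma}\label{additive}
There are functions $g_0$ and $g_P$, with values in $\Z/m\Z$, such that
\begin{align*}
u_k(n)=g_0(y)+\sum_{\sqrt k<P\le k}g_P(y,x_P).
\end{align*}
\end{lemma}

\begin{proof}
Let $P\ne P'$ be primes in $(\sqrt k,k]$. Every $j\le k$ divides $L_k/P$ or $L_k/P'$. By (\ref{binom}), $(q;q)_k$ divides $(1-q^{T/P})(1-q^{T/P'})$ modulo $m$. Since $(q;q)_k$ annihilates $u_k$, (\ref{cube}) shows that all mixed second differences of $u_k$ in the variables $x_P$ vanish. For fixed $y$, it is therefore a sum of functions of one variable each.
\end{proof}

\begin{definition}
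The \emph{influence} $I_P(y)$ is the probability that $g_P(y,x)\not\equiv g_P(y,x')\pmod\ell$, for independent uniform $x,x'\in\Z/P\Z$. We put $I(y):=\sum_{\sqrt k<P\le k}I_P(y)$.
\end{definition}

Equivalently, $I_P(y)$ is the probability, given $y$, that $u_k(n)\not\equiv u_k(n^{\{P\}})\pmod\ell$.

\begin{lemma}\label{bias}
With $\kappa:=(1-\cos(2\pi/m))/2$, we have
\begin{align*}
\big|\E\big(\ee(u_k(n)/m)\,\big|\,y\big)\big|\le\exp(-\kappa I(y)).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{additive}, the square of the left side is
\begin{align*}
\prod_P\E_{x,x'}\cos\big(2\pi(g_P(y,x)-g_P(y,x'))/m\big).
\end{align*}
The factor at $P$ is nonnegative and at most $1-2\kappa I_P(y)$.
\end{proof}

\subsection{Isolating a Wave}

Let $d>1$ be squarefree, with $\ell\nmid d$ and $k/2<d\le k$. Define
\begin{align}
W_{d,k}:=(-1)^id^{-2}q^{-i(i+1)/2}f(q)(q;q)_i\in\F_\ell[q]/(q^d-1),\qquad i:=2d-1-k.\label{wave}
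\end{align}
If $\zeta\in\overline{\F}_\ell$ has order $d$, then $(\zeta;\zeta)_{k-d}(\zeta^{-1};\zeta^{-1})_i=(\zeta;\zeta)_{d-1}=d$. Therefore
\begin{align}
W_{d,k}\big|_{q=\zeta}=\frac{f(\zeta)}{d\,(\zeta;\zeta)_{k-d}}.\label{wavevalue}
\end{align}

\begin{lemma}\label{top}
Let $\mathcal J$ be the set of primes dividing $d$. For all $n,n'\in G$,
\begin{align*}
\sum_{J\subseteq\mathcal J}(-1)^{|J|}u_k(n^J)\equiv\sum_{J\subseteq\mathcal J}(-1)^{|J|}W_{d,k}(n^J)\pmod\ell.
\end{align*}
\end{lemma}

\begin{proof}
We work over $\F_\ell$. Put $\Delta:=\prod_{p\mid d}(1-q^{h_p})$ and $\Pi:=(q;q)_k/(1-q^d)$. By (\ref{cube}), we must show that $\Delta u_k=\Delta W_{d,k}$.

Let $\xi\in\overline{\F}_\ell$ have order $e\le k$, with $e\ne d$, and let $\ell^v$ be the exact power of $\ell$ in $L_k$. The multiplicity of $\xi$ as a root of $\Pi$ is at most $k\ell^v$. Since $2d>k$, we have $d\nmid e$, and so some prime $p\mid d$ does not divide $e$. Then $h_p$ is divisible by both $e$ and $\ell^{k+v}$. The multiplicity of $\xi$ in $\Delta$ is thus at least $\ell^{k+v}>k\ell^v$. On the other hand, if $\zeta$ has order $d$, then $\Pi(\zeta)=d(\zeta;\zeta)_{k-d}\neq0$.

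Hence $\Delta=Q\Pi$ for a polynomial $Q$, and both $\Delta$ and $Q$ vanish at the nonprimitive $d$th roots of unity. The function $\Pi u_k$ is periodic and eventually agrees with the coefficients of $f(q)/(1-q^d)$. It is therefore the element $f$ of $\F_\ell[q]/(q^d-1)$, and $\Delta u_k=Qf$. By (\ref{wavevalue}), $Qf$ and $\Delta W_{d,k}$ agree at the primitive $d$th roots of unity, and both vanish at the others. As $q^d-1$ is separable, they are equal.
\end{proof}

\section{A Positive Proportion of Indices}\label{most}

Let $\delta_t$ be the density of the integers $n$ with $u_t(n)\not\equiv0\pmod\ell$.

\begin{theorem}\label{proportion}
There is $c_1>0$ such that, for all large $S$, at least $c_1S$ integers $t\in[1,S]$ satisfy $\delta_t\ge c_1$.
\end{theorem}

Let $d$ be a large prime, and put $\lambda:=\lfloor(\log d)/5\rfloor$ and $s:=6\lambda$. Call $t\in[d,2d)$ \emph{thin} for $d$ if $W_{d,t}$ is constant outside a set of at most $\lambda$ residues. The next proof lifts a relation from $\Z/d\Z$ to $\Z$ by the box principle, a standard device in additive number theory \cite{BLR}.

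\begin{lemma}\label{thin}
There are $O(d^{3/4})$ integers $t\in[d,2d-s)$ such that $t$ and $t+s$ are both thin for $d$.
\end{lemma}

\begin{proof}
Take such a $t$, and put $j:=t-d$ and $F_t:=(1-q)W_{d,t}$. Both $F_t$ and $F_{t+s}$ have at most $2\lambda$ terms. By (\ref{wavevalue}), $F_t\neq0$ once $d-1>D$. Evaluating at all $d$th roots of unity, we find
\begin{align}
F_t=F_{t+s}\prod_{a=1}^s(1-q^{j+a})\quad\text{in }\F_\ell[q]/(q^d-1).\label{shift}
\end{align}

For large $d$ we have $8^{2\lambda}(16s^2)^2<d$. The box principle therefore gives integers $\alpha\ne0$ and $\beta\equiv\alpha j\pmod d$, with $|\alpha|,|\beta|\le d/(16s^2)$, such that $\alpha e$ is within $d/8$ of a multiple of $d$ for every exponent $e$ of $F_{t+s}$. Substitute $q=z^\alpha$ in (\ref{shift}). Lift $F_{t+s}(z^\alpha)$ to a Laurent polynomial with exponents in $[-d/8,d/8]$, and multiply it by $\prod_{a=1}^s(1-z^{\beta+a\alpha})$. The result $\Lambda\in\F_\ell[z,z^{-1}]$ has exponents in $[-d/4,d/4]$ and reduces to $F_t(z^\alpha)$ modulo $z^d-1$. Thus $\Lambda$ is nonzero and has at most $2\lambda$ terms. Also, $\beta+a\alpha\neq0$, since $0<j+a<d$.

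Fix an exponent $e_0$ of $\Lambda$. As $1-z^{\beta+a\alpha}$ divides $\Lambda$, there is for each $a$ an exponent $e\ne e_0$ with $\beta+a\alpha\mid e-e_0$. Since $s>3(2\lambda-1)$, four values of $a$ share the same $e$.

Divide $\alpha,\beta$ by their greatest common divisor to obtain $\alpha',\beta'$, and put $M:=\max(|\alpha'|,|\beta'|)$. At most one of the four integers $\beta'+a\alpha'$ has absolute value below $M/(4s)$, since two of them would give $|\alpha'|<M/(2s)$ and $|\beta'|<M$. Take three of them which are at least $M/(4s)$ in absolute value. They divide $e-e_0$, and their pairwise greatest common divisors are less than $s$. Hence $(M/4s)^3\le s^3d$, so that $M\le4s^2d^{1/3}$. As $j\equiv\beta'/\alpha'\pmod d$, there are $O(s^4d^{2/3})$ possibilities for $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proportion}]
We may take $m=\ell$. Consider the primes $d\in(S/2,3S/4]$ and the integers $t\in(3S/4,S]$, so that $d<t<2d$. By Lemma \ref{thin}, for each $d$ at least a third of these $t$ are not thin. Hence at least a sixth of the $t$ fail to be thin for at least a sixth of the $d$.

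Take $k=t$ to be one of these integers. If $t$ is not thin for $d$, then Lemma \ref{top} gives $I_d(y)\ge\lambda/d\gg(\log S)/S$ for every $y$. There are $\gg S/\log S$ such $d$, and so $I(y)\gg1$. By Lemma \ref{bias},
\begin{align*}
1-2\delta_t\le\big|\E\,\ee(u_t(n)/\ell)\big|\le 1-c
\end{align*}
for a constant $c>0$.
\end{proof}

\section{Coefficients of the Finite Euler Product}\label{euler}

\subsection{Lattice Points Near a Hyperbola}

Let $\psi(x):=x-\lfloor x\rfloor-1/2$. We use van der Corput's theorem \cite[Chapter 2]{Kratzel}: if $F''$ is continuous, monotonic and nonzero on $[Z_0,Z_1]$, then
\begin{align*}
\sum_{Z_0<v\le Z_1}\psi(F(v))\ll\int_{Z_0}^{Z_1}|F''(v)|^{1/3}\,dv+|F''(Z_0)|^{-1/2}+|F''(Z_1)|^{-1/2}+1.
\end{align*}
Taking $F(v)=X/v$ and $F(v)=(X+Y)/v$, we obtain the following.

\begin{lemma}\label{hyperbola}
Let $X\ge1$, $0\le Y\le X$ and $1\le Z_0<Z_1$. The number of pairs of positive integers $(v,v')$ with $Z_0<v\le Z_1$ and $X<vv'\le X+Y$ is
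\begin{align*}
Y\sum_{Z_0<v\le Z_1}\frac1v+O\left(X^{1/3}\log(2Z_1)+Z_1^{3/2}X^{-1/2}\right),
\end{align*}
with an absolute implied constant.
\end{lemma}

\subsection{Counting Nonzero Coefficients}

Write $f(q)(q;q)_i=\sum_n w_i(n)q^n$, and put
\begin{align*}
S:=\left\lfloor\frac{\log i}{12\log(3\ell)}\right\rfloor,\qquad N=N(i):=3S(i+1)\asymp i\log i.
\end{align*}

\begin{theorem}\label{support}
There is $c_2\in(0,1]$ such that, for all large $i$, at least $c_2N$ integers $n\in[0,N)$ satisfy $w_i(n)\not\equiv0\pmod\ell$.
\end{theorem}

\begin{proof}
Two identities of Euler \cite[Corollaries 1.7 and 2.2]{Andrews} give
\begin{align*}
(q;q)_i=\frac{(q;q)_\infty}{(q^{i+1};q)_\infty}=\sum_{\substack{x\ge1\\ \gcd(x,6)=1}}\pm q^{(x^2-1)/24}\ \sum_{t\ge0}\frac{q^{t(i+1)}}{(q;q)_t}.
\end{align*}
Call a pair $(t,x)$ in this sum a \emph{node}, with \emph{position} $b(t,x):=t(i+1)+(x^2-1)/24$. Then
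\begin{align}
w_i(n)=\sum_{(t,x)}\pm\,\tilde u_t\big(n-b(t,x)\big).\label{nodes}
\end{align}
For $n<N$, only nodes of position less than $N$ contribute, and these have $t<3S$ and $x\le5\sqrt N$. Modulo $\ell$, the corresponding functions $u_t$ have the common period $\tau:=\ell^{3S}L_{3S}\le i^{1/4}$. Let $\varepsilon>0$ be a small constant, and let $R$ be the largest multiple of $\tau$ not exceeding $\varepsilon\sqrt N/S$. For large $i$ we have $R\ge\varepsilon\sqrt N/(2S)$, and so $R=i^{1/2+o(1)}$.

Call a node \emph{useful} if $1\le t\le S$, $\delta_t\ge c_1$ and $N/2\le b(t,x)\le2N/3$. Since $t(i+1)\le N/3$, the last condition confines $x^2$ to an interval of length $4N$ inside $[4N,16N+1]$. By Theorem \ref{proportion}, there are $\gg S\sqrt N$ useful nodes.

Call a useful node $(t,x)$ \emph{crowded} if another node $(t',x')$ has position within $2R$ of its own. If $t'=t$, the positions differ by at least $\sqrt N/12>2R$. So $t'\ne t$, and with $h:=|t-t'|(i+1)\in(i,N)$ we have
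\begin{align*}
24h-48R\le(x+x')\,|x-x'|\le24h+48R,\qquad 2\sqrt N<x+x'\le10\sqrt N.
\end{align*}
By Lemma \ref{hyperbola}, for given $t,t'$ the number of such pairs $(x,x')$ is
\begin{align*}
\ll R+N^{1/3}\log N+N^{3/4}i^{-1/2}\ll R,
\end{align*}
with absolute constants once $i$ is large. There are thus $\ll S^2R\le\varepsilon S\sqrt N$ crowded nodes. We fix $\varepsilon$ so small that $\gg S\sqrt N$ useful nodes are not crowded.

Let $(t,x)$ be one of these, with position $b$, and let $b+D<n<b+R$. We compare (\ref{nodes}) at $n$ and at $n-R$. A node of position above $b+2R$ contributes to neither value. A node of position below $b-2R$ contributes equally to both modulo $\ell$, because $\tau\mid R$. Therefore
\begin{align*}
w_i(n)-w_i(n-R)\equiv\pm u_t(n-b)\pmod\ell.
\end{align*}
The right side is nonzero for at least $c_1R-D-1$ values of $n$. So $w_i$ has at least this many nonzero values modulo $\ell$ in $(b-R,b+R)$. These intervals are disjoint and lie in $[0,N)$. In all we obtain $\gg S\sqrt N\cdot R\gg N$ nonzero values.
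\end{proof}

\section{Choosing the Orders}\label{sieve}

\begin{theorem}\label{orders}
There is an absolute constant $K\in\Z_{\ge1}$ with the following property. Fix $0<\eta<1$, and put $Y:=\eta\sqrt k$. For all large $k$ there is a set $\mathcal D$ of squarefree integers in $(k/2+Y,\,k/2+2Y]$ such that
\begin{enumerate}
\item each $d\in\mathcal D$ has at most $K$ prime factors, all greater than $\log k$;
\item each $d\in\mathcal D$ has a prime factor greater than $\sqrt k$;
\item $|\mathcal D|\gg Y\log\log k/\log k$.
\end{enumerate}
\end{theorem}

We apply Chebyshev's method for large prime factors, as used in short intervals by Ramachandra \cite{Ramachandra}, to a sifted set. Call an integer \emph{$z$-rough} if it has no prime factor below $z$, and put $V(z):=\prod_{p<z}(1-1/p)\asymp1/\log z$. For $2\le z\le Q$, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} provides weights $\lambda_e^{\pm}$, supported on $e\le Q$ and of absolute value at most $1$, such that
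\begin{align}
\sum_{e\mid n}\lambda^-_e\le\mathbf 1_{n\text{ is $z$-rough}}\le\sum_{e\mid n}\lambda^+_e,\qquad
\sum_e\frac{\lambda_e^\pm}{e}=V(z)\left(1+O\left(\exp\left(-\frac{\log Q}{\log z}\right)\right)\right).\label{fund}
\end{align}

\begin{proof}
Let $0<\theta<1/10$ be an absolute constant, chosen below. Put $z:=k^\gamma$ and $V:=V(z)$, with $0<\gamma<\theta/4$. By (\ref{fund}) with $Q=k^{\theta/4}$, we can choose $\gamma$ in terms of $\theta$ so that, for large $k$, every interval of positive reals of length $U\ge k^{\theta/2}$ contains between $0.95\,UV$ and $1.05\,UV$ integers which are $z$-rough.

Let $b$ be a prime with $\log k<b\le\exp(\sqrt{\log k})$. Put
\begin{align*}
X_b:=(k/2+Y)/b=k^{1+o(1)},\qquad Y_b:=Y/b=k^{1/2+o(1)},
\end{align*}
and let $\mathcal A$ be the set of squarefree $z$-rough integers in $(X_b,X_b+Y_b]$. All estimates below are uniform in $b$.

This interval contains $O(Y_b/z+k^{1/3})$ multiples of squares $p^2$ with $z\le p\le k^{1/3}$. It contains $O(k^{1/3})$ integers $cp^2$ with $p>k^{1/3}$, because $c<k^{1/3}$ and each $c$ allows $O(1)$ values of $p$. Hence $|\mathcal A|\ge0.9\,Y_bV$, and
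\begin{align}
\sum_{n\in\mathcal A}\sum_{p\mid n}\log p=\sum_{n\in\mathcal A}\log n\ge0.89\,Y_bV\log k.\label{cheb}
\end{align}
The primes $p\le k^{1/2-\theta}$ contribute to (\ref{cheb}) at most
\begin{align*}
1.05\,Y_bV\sum_{p\le k^{1/2-\theta}}\frac{\log p}{p}\le0.53\,Y_bV\log k.
\end{align*}

The primes in $(k^{1/2-\theta},\sqrt k]$ contribute at most $\log k$ times the number of pairs $(v,v')$ with
\begin{align}
k^{1/2-\theta}<v\le\sqrt k,\qquad X_b<vv'\le X_b+Y_b,\label{pairs}
\end{align}
in which $v$ is $k^{1/20}$-rough and $v'$ is $z$-rough. For $e,e'\le k^{1/20}$, Lemma \ref{hyperbola} shows that the number of solutions of (\ref{pairs}) with $e\mid v$ and $e'\mid v'$ is
\begin{align*}
\frac{\theta Y_b\log k}{ee'}+O(k^{1/3}\log k).
\end{align*}
Apply the upper weights in (\ref{fund}), with $Q=k^{1/20}$, to each of $v$ and $v'$. The number of rough pairs is then
\begin{align*}
\ll\theta Y_b\log k\cdot V(k^{1/20})V+k^{13/30}\log k\ll\theta Y_bV,
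\end{align*}
with constants independent of $\theta$ and $\gamma$ once $k$ is large. We choose $\theta$ so that these primes contribute at most $0.1\,Y_bV\log k$.

The primes above $\sqrt k$ therefore contribute at least $\frac14Y_bV\log k$ to (\ref{cheb}). So at least $Y_bV/4$ elements $n\in\mathcal A$ have such a prime factor. Let $\mathcal D$ consist of the resulting products $bn$, as $b$ varies. Since $b<z$, they are distinct and squarefree, and they have at most $1+1/\gamma$ prime factors. Finally, $V\gg1/\log k$ and $\sum_b1/b\sim\frac12\log\log k$, which gives (3).
\end{proof}

\section{Growth of the Total Influence}\label{final}

Fix $M>0$, and let
\begin{align*}
\mathcal B:=\{n\in G:\ I(n\bmod T_0)\le M\}.
\end{align*}
By Lemma \ref{bias}, the quantity in Theorem \ref{Main} is at most $\PP(\mathcal B)+\exp(-\kappa M)$. As $M$ is arbitrary, it suffices to prove that $\PP(\mathcal B)\to0$.

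Suppose instead that $\PP(\mathcal B)\ge\mu>0$ for infinitely many $k$. Fix $\sigma$ and $\eta>0$ by
\begin{align}
\sigma:=(c_2\mu/8)^{2^K},\qquad 18\cdot2^K\eta^2=\sigma/2.\label{eta}
\end{align}
Let $k$ tend to infinity through these values, and take $Y$ and $\mathcal D$ from Theorem \ref{orders}.

\subsection{Proof of Theorem \ref{Main} (I): Locating the Support of a Wave}

Let $d\in\mathcal D$, and write $d=aP$ with $P>\sqrt k$ prime. Then $a<\sqrt k$, so that $a\mid T_0$. Also $\ell\nmid d$, and $i=2d-1-k$ lies in $(2Y-1,4Y)$. For large $k$,
\begin{align*}
D+i(i+1)/2+1\le17\eta^2d<d.
\end{align*}
No two terms of $f(q)(q;q)_i$ are therefore combined in (\ref{wave}). This has two consequences for the support of $W:=W_{d,k}$ in $\Z/d\Z$.
\begin{itemize}
\item It lies in a set of at most $17\eta^2d$ consecutive residues.
\item By Theorem \ref{support}, it has at least $c_2N$ points in some set of $N=N(i)$ consecutive residues.
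\end{itemize}

Here $N\asymp Y\log k$, so that $a\le N<d$. Each class modulo $a$ contains at most $2N/a$ of these $N$ residues. Let $\mathcal R_d$ be the set of classes modulo $a$ which contain at least $\nu:=\lceil c_2N/(2a)\rceil$ points of the support. Then $c_2N\le|\mathcal R_d|\cdot2N/a+c_2N/2$, and so
\begin{align}
|\mathcal R_d|\ge c_2a/4.\label{rows}
\end{align}
Choose exactly $\nu$ points of the support in each class of $\mathcal R_d$, and let $\Omega_d\subseteq\Z/d\Z$ be the set of chosen points. Put
\begin{align}
\rho_d:=\frac{\nu}{P}\ge\frac{c_2N}{2d}\gg\frac{Y\log k}{k},\qquad \mathcal B_d:=\{n\in\mathcal B:\ n\bmod a\in\mathcal R_d\}.\label{rho}
\end{align}

\begin{lemma}\label{bessel}
For large $k$, at least half of the $d\in\mathcal D$ satisfy $\PP(\mathcal B_d)\ge c_2\mu/8$.
\end{lemma}

\begin{proof}
For a character $\chi$ of $G$, put $\beta(\chi):=\E(\mathbf 1_{\mathcal B}\overline\chi)$. By Parseval's identity and the Cauchy--Schwarz inequality,
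\begin{align}
\left|\PP(\mathcal B_d)-\PP(\mathcal B)\frac{|\mathcal R_d|}{a}\right|^2\le\sum_{\chi\neq1,\ \chi^a=1}|\beta(\chi)|^2.\label{fourier}
\end{align}
If $\chi$ occurs on the right, then its order divides $d$, and hence exceeds $\log k$. A given $\chi$ thus occurs for at most $Y/\log k+1=o(|\mathcal D|)$ values of $d$. Since $\sum_\chi|\beta(\chi)|^2\le1$, the average of (\ref{fourier}) over $\mathcal D$ tends to $0$. The lemma now follows from (\ref{rows}).
\end{proof}

\subsection{Proof of Theorem \ref{Main} (II): Bounding One Influence}

Let $n,n'\in G$ be independent and uniform. For any $\mathcal C\subseteq G$ and any set $\mathcal J$ of primes dividing $T$,
\begin{align}
\PP\left(n^J\in\mathcal C\text{ for all }J\subseteq\mathcal J\right)\ge\PP(\mathcal C)^{2^{|\mathcal J|}}.\label{box}
\end{align}
This is the familiar box inequality; see \cite{BNS,Gowers}. To prove it, adjoin the primes $p$ to $\mathcal J$ one at a time. Given all coordinates of $n$ and $n'$ away from $p$, the conditions for the sets $J\ni p$ and for the sets $J\not\ni p$ define two independent events of equal probability. By the Cauchy--Schwarz inequality, the new probability is at least the square of the old one.

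\begin{lemma}\label{one}
If $d=aP\in\mathcal D$ and $\PP(\mathcal B_d)\ge c_2\mu/8$, then $\E(\mathbf 1_{\mathcal B}I_P)\ge2^{-K-1}\sigma\rho_d$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of primes dividing $a$. By (\ref{box}), with probability at least $\sigma$ we have $n^J\in\mathcal B_d$ for all $J\subseteq\mathcal J$. This event does not involve the coordinates at $P$. Given that it occurs, $n\bmod d$ lies in $\Omega_d$ with probability exactly $\rho_d$. Hence the event
\begin{align*}
\mathcal E:\qquad n\bmod d\in\Omega_d,\quad\text{and}\quad n^J\in\mathcal B\text{ for all }J\subseteq\mathcal J
\end{align*}
has probability at least $\sigma\rho_d$.

Now let $J\subseteq\mathcal J\cup\{P\}$ be nonempty, and put $e:=\prod_{p\in J}p>\log k$. Given $n$, the residue $n^J\bmod d$ is uniform on $e$ equally spaced points of $\Z/d\Z$. It lies in the support of $W$ with probability at most $17\eta^2+1/e\le18\eta^2$. Moreover, $\PP(n\bmod d\in\Omega_d)\le\rho_d$. By (\ref{eta}), with probability at least $\sigma\rho_d/2$ the event $\mathcal E$ occurs and $W(n^J)=0$ for every such $J$.

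In that case the right side of Lemma \ref{top} equals $W(n)\ne0$. Pairing $J$ with $J\cup\{P\}$ on the left side, we find some $J\subseteq\mathcal J$ for which
\begin{align}
n^J\in\mathcal B\quad\text{and}\quad u_k(n^J)\not\equiv u_k(n^{J\cup\{P\}})\pmod\ell.\label{edge}
\end{align}
For each fixed $J\subseteq\mathcal J$, the element $n^J$ is uniform in $G$ and independent of $n'\bmod P$. So (\ref{edge}) has probability $\E(\mathbf 1_{\mathcal B}I_P)$. There are at most $2^K$ choices of $J$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{Main} (III): Summing the Influences}

Distinct elements of $\mathcal D$ have distinct primes $P$, because $P>\sqrt k>Y$. Combining Lemmas \ref{bessel} and \ref{one} with (\ref{rho}) and Theorem \ref{orders}, we obtain
\begin{align*}
M\ge\E(\mathbf 1_{\mathcal B}I)\gg\sigma\cdot\frac{Y\log\log k}{\log k}\cdot\frac{Y\log k}{k}=\sigma\eta^2\log\log k.
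\end{align*}
Since $M$, $\sigma$ and $\eta$ are fixed, this fails for large $k$. Hence $\PP(\mathcal B)\to0$. \qed

\subsection{Proof of Theorem \ref{ThmA}}

By the orthogonality of the characters of $(\Z/m\Z)^H$, it suffices to prove the following: if $h_0,\dots,h_{H-1}$ are not all divisible by $m$, then the mean value of
\begin{align}
\ee\Big(\frac1m\sum_{j=0}^{H-1}h_j\,p(n+j,k)\Big)\label{character}
\end{align}
over $n\equiv B\pmod A$ tends to $0$ as $k\to\infty$. After dividing $m$ and the $h_j$ by their greatest common divisor, we still have $m\ge2$, and $f(q):=\sum_jh_jq^{H-1-j}$ is nonzero modulo every prime $\ell\mid m$. For large $n$, the expression (\ref{character}) equals $\ee(u_k(n+H-1)/m)$.

If $k\ge A^2$, then $A\mid T_0$. The class $B+H-1$ modulo $A$ is then a union of classes modulo $T_0$. The mean value of (\ref{character}) is therefore at most $A$ times the quantity in Theorem \ref{Main} in absolute value, and so it tends to $0$. \qed

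\section{Further Work}\label{further}

\subsection{The Rate of Convergence}

We have used only $O(\sqrt k)$ of the waves, and the total influence which we extract from them grows very slowly. If a positive proportion of the waves of prime order $d\in(k/2,k]$ differed from every constant at $\gg d$ residues, then Lemma \ref{bias} would give an error of $O(\exp(-ck/\log k))$ in Theorem \ref{ThmA}. We do not know how to prove this.

\subsection{Shorter Ranges}

Corollary \ref{CorA} requires $k\ll\log X$, because our independence comes from averaging over a full period. The conjecture of Parkin and Shanks for $p(n)$ corresponds to $m=2$ and $k=X$. A natural intermediate problem is to prove Corollary \ref{CorA} for $k=\lfloor(\log X)^C\rfloor$ with $C>1$.

\end{document}
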